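# Discrete constant mean curvature tori exist and approximate every smooth one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the closing problem for the discrete constant mean curvature (cmc) nets of Bobenko and Pinkall on tori. Immersed discrete cmc tori exist in $\mathbb R^3$, and they can be built entirely from conformal squares. Every smooth cmc torus is a limit of exactly closed discrete cmc tori, uniformly and in $W^{1,p}$ for all $p<\infty$. Under a nondegeneracy condition, which always holds in spectral genus two, the approximating tori are immersed and their first derivatives converge uniformly. The proofs start from the factorization of matrix polynomials into skew parallelogram nets.

## 1. Introduction

Identify $\mathbb R^3$ with the imaginary quaternions $\mathfrak{su}(2)$, so that $|p|^2=\det p=-p^2$. Put $J(p)=p/|p|^2$.

**Definition** [BP, HHP]. A map $x:\mathbb Z^2\to\mathbb R^3$ is a *discrete cmc net* with mean curvature $H>0$ if there are numbers $\alpha_m>0>\beta_n$ and a map $x^*:\mathbb Z^2\to\mathbb R^3$ such that:

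1. the points $x_{m,n},x_{m+1,n},x_{m+1,n+1},x_{m,n+1}$ are distinct and concircular, with cross-ratio $\alpha_m/\beta_n$;
2. $x^*_{m+1,n}-x^*_{m,n}=\alpha_mJ(x_{m+1,n}-x_{m,n})$ and $x^*_{m,n+1}-x^*_{m,n}=\beta_nJ(x_{m,n+1}-x_{m,n})$;
3. $|x^*-x|=1/H$.

Thus $x$ is an isothermic net with convex faces whose Christoffel dual lies at constant distance. Its normal is $H(x^*-x)$. It is a *discrete cmc torus* if these data are invariant under a sublattice of rank two. It is *immersed* if the resulting polyhedral surface is locally injective.

### Previous results

Wente [We] found the first smooth cmc tori. Pinkall–Sterling [PS], Hitchin [Hi] and Bobenko [Bo] described all of them by spectral curves. Every spectral genus $g\ge2$ occurs [EKT, Ja].

The discrete theory has good local constructions. These include dressing [PW], the discrete DPW method [Ho], and the skew parallelogram nets of Hoffmann, Sageman-Furnas and Steinmeier [HSS], which build on [HSW]. Less is known globally.

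- Haak [Ha] described periodic nets by algebro-geometric data and wrote down the closing conditions.
- Burstall, Hertrich-Jeromin, Rossman and Santos [BHRS] constructed cmc nets of revolution in space forms.
- Cho, Leschke and Ogata [CLO] constructed explicit discrete cmc cylinders and discrete isothermic tori.

To my knowledge, it had not been proved that any immersed discrete cmc torus exists in $\mathbb R^3$, or that any smooth cmc torus is a limit of closed discrete ones.

### New results

Let $f:\mathbb C/\Gamma\to\mathbb R^3$ be a conformal cmc immersion with $H=1$ and normal $N$. A *discrete cmc torus $f_h:\mathbb C/\Gamma\to\mathbb R^3$* will mean the following. The torus $\mathbb C/\Gamma$ is tiled by convex quadrilaterals with the combinatorics of $\mathbb Z^2$, each cut by a diagonal. The map $f_h$ is affine on the triangles, and its vertex values form a discrete cmc torus with $H=1$.

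Call $f$ *regular* if its spectral curve $y^2=\lambda a(\lambda)$ is smooth and the logarithmic differentials of its monodromy eigenvalues have no common zeros except the simple ones forced by closing. Section 5 gives the precise definition.

**Theorem A.** *Let $f$ be a regular cmc torus. For a sequence $h\to0$ there are immersed discrete cmc tori $f_h:\mathbb C/\Gamma\to\mathbb R^3$ of mesh $O(h)$ with*
$$\|f_h-f\|_\infty=O(h^2),\qquad \|df_h-df\|_\infty=O(h).$$
*Their normals are within $O(h)$ of $N$. If $a$ has real coefficients, all faces can be chosen to have cross-ratio $-1$.*

**Theorem B.** *Let $f$ be any cmc torus. For every small $\delta>0$ there is a discrete cmc torus $f_\delta:\mathbb C/\Gamma\to\mathbb R^3$ of mesh $O(\delta)$ such that:*

- *$f_\delta$ and its normal are within $O(\delta)$ of $f$ and $N$;*
- *$\|df_\delta\|_\infty=O(1)$;*
- *$|df_\delta-df|=O(\delta)$ outside a bounded number of strips of faces, of total area $O(\delta)$.*

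*In particular, $f_\delta\to f$ in $W^{1,p}$ for all $p<\infty$.*

**Proposition C.** *Every cmc torus of spectral genus two is regular. There are infinitely many regular tori of each spectral genus $g\ge2$.*

The Wente tori have spectral genus two and real $a$ [CKKS]. This gives the following.

**Corollary.** *Immersed discrete cmc tori exist. Every Wente torus is a limit of immersed discrete cmc tori all of whose faces are conformal squares.*

The nets of Theorem B fold back along the exceptional strips, and I do not claim that they are immersed. I do not know whether a non-regular cmc torus exists.

There are two difficulties. First, the usual discretization follows curvature lines, and nothing forces these to close. We use complex edge labels lying on a hyperbola. They give circular nets whose parameter lines zigzag along closed curves in other directions.

Second, discretizing perturbs the periods. In Theorem A we correct this by deforming the spectral curve. In Theorem B we keep the curve and absorb the error in finitely many thin folds.

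## 2. Factorization and smooth tori

### The Sym map

Fix a small $r>0$. Let $\mathcal U$ be the group of $GL_2(\mathbb C)$-valued maps that are holomorphic near $r\le|\lambda|\le1$ and unitary on $|\lambda|=1$. Let $\mathcal B$ be the group of $GL_2(\mathbb C)$-valued maps holomorphic near $|\lambda|\le r$.

A loop $G$, holomorphic near $|\lambda|=r$, *splits* if $G=FB$ with $F\in\mathcal U$ and $B\in\mathcal B$. By reflection and Liouville's theorem, $F$ is unique up to a constant unitary right factor. Write $\lambda=e^{i\theta}=(1+it)/(1-it)$ and define
$$X(G)=\text{trace-free part of }\ \partial_tF\,F^{-1}\big|_{t=0}\ \in\mathbb R^3 .$$
Nonvanishing scalar loops split into scalar factors. So $X(G)$ is unchanged when $G$ is multiplied by such a scalar, or on the right by an element of $\mathcal B$.

A *potential* is a nowhere vanishing trace-free matrix polynomial $Z=\sum_{j=0}^{g+1}Z_j\lambda^j$ with
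$$Z_{g+1-j}=Z_j^*,\qquad Z^2=\lambda a(\lambda)I,\qquad |a(0)|=1 .$$
On the unit circle, $\lambda^{-(g+1)/2}Z$ is Hermitian and $\lambda^{-g}a>0$. We use two standard results.

**Fact 1** (Iwasawa decomposition [Mc, BuP]). *Every $SL_2(\mathbb C)$-valued loop splits. The normalized factors depend smoothly on the loop.*

**Fact 2** (Finite type [PS, Hi, BuP]; see [CKS, §2] for conventions). *After an isometry of $\mathbb R^3$ and a linear change of the coordinate $z$, every cmc torus arises as follows from a potential with $Z_0$ strictly upper triangular. Write*
$$\exp\frac{zZ}{\lambda\sqrt{a(0)}}=F(z,\lambda)B(z,\lambda)$$
*in $SL_2(\mathbb C)$. Here $F$ is holomorphic in $\lambda\in\mathbb C^*$ and unitary on the unit circle, $B$ is entire in $\lambda$, and $B(z,0)$ is upper triangular with positive diagonal. Then at $\lambda=1$,*
$$f=\partial_tF\,F^{-1},\qquad N=F\operatorname{diag}(-i,i)F^{-1}.$$
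*For $\gamma\in\Gamma$, the monodromy $F(\gamma,\cdot)$ commutes with $Z$ and equals $\pm I+O((\lambda-1)^2)$. Conversely, every such potential gives a cmc immersion of $\mathbb C$.*

The number $g$ is the *spectral genus*.

Given a potential, choose $r$ so that $a$ has no zeros in $|\lambda|\le2r$. On that disc put
$$K=Z/\sqrt a,\qquad\text{so that}\quad K^2=\lambda I .$$
For a small complex number $u$, called a *label*, put
$$\zeta(u)=\frac{u}{\sqrt{1+u^2}},\qquad E_u=\zeta(u)I+K,\qquad \ell(u)=1+2\operatorname{Re}u^2 .$$

**Lemma 1.** *Suppose $G$ splits.*

(a) *The loop $GE_u$ splits, and $|X(GE_u)-X(G)|=\ell(u)$.*

(b) *Suppose $u^2-v^2$ is real and nonzero. Consider the quadrilateral $X(G)$, $X(GE_u)$, $X(GE_uE_v)$, $X(GE_v)$. Let $Y$ be any vertex, $Y^{\rm op}$ the opposite vertex, and $Y',Y''$ the neighbours of $Y$, at distances $\ell',\ell''$. Then both diagonals are nonzero and*
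$$Y'-Y''=(\ell'^2-\ell''^2)\,J(Y^{\rm op}-Y).\tag{1}$$

*Proof.* (a) Write $G=FB$ with $F(1)=I$. The determinant $\det E_u=\zeta^2-\lambda$ has a simple zero at $\mu=\zeta^2$. Let $\pi$ be the orthogonal projection onto the line perpendicular to the image of $(BE_u)(\mu)$. Put $\omega=(1+\mu)/(1-\mu)=1+2u^2$ and
$$S=I-\pi+\frac{1+it\omega}{1-it\bar\omega}\,\pi .$$
The fraction is the Blaschke factor with zero $\mu$ and value $1$ at $\lambda=1$. Hence $S\in\mathcal U$ and $S^{-1}BE_u\in\mathcal B$. So $FS$ is the unitary factor of $GE_u$, normalized at $\lambda=1$. Moreover,
$$S=\frac{I+tP}{1-it\bar\omega},\qquad P=-(\operatorname{Im}\omega)I+p,\qquad p=i\,\ell(u)(2\pi-I).\tag{2}$$
Thus $X(GE_u)-X(G)=p$, which has length $\ell(u)$.

(b) Since $E_u$ and $E_v$ commute, uniqueness of the splitting gives
$$(I+tP_u)(I+tP_v')=(I+tP_v)(I+tP_u'),$$
where primes mark the second step. These are the skew parallelogram equations of [HSS]. The four scalar parts agree, so
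$$p_u+p_v'=p_v+p_u'=:d,\qquad p_up_v'=p_vp_u' .$$
Therefore $(p_u-p_v)d=p_u^2-p_v^2=\ell(v)^2-\ell(u)^2\neq0$. This is (1) at $X(G)$.

Equation (1) says that the diagonals are parallel and have scalar product $\ell'^2-\ell''^2$. In this form it holds at every vertex. ∎

### Higher flows and periods

Let $V$ be the Banach space of odd series
$$\varphi=\sum_{k\ge0}\varphi_k\kappa^{-2k-1},\qquad \|\varphi\|=\sum_k|\varphi_k|\,(2/\sqrt r)^{2k+1}<\infty .$$
We think of $\kappa$ as $\sqrt\lambda$. Substituting $K$ for $\kappa$ gives a trace-free loop $\varphi(K)$. Define
$$X_0(\varphi)=X(e^{\varphi(K)}),\qquad X_1(\varphi)=X(e^{\varphi(K)}K).$$
By Fact 1 and (2) with $u=0$, both maps are smooth on $V$. They also depend smoothly on the potential when it varies in a smooth family.

The difference $Z/(\lambda\sqrt{a(0)})-K^{-1}$ is holomorphic on $|\lambda|\le r$ and commutes with $K$. So Fact 2 and (2) give
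$$f(z)=X_0(z/\kappa),\qquad f(z)+N(z)=X_1(z/\kappa).\tag{3}$$

Call $\varphi\in V$ a *period* if $X_0$ and $X_1$ are invariant under translation by $\varphi$. The periods form a closed subgroup of $V$.

**Lemma 2.** *Suppose $e^{\varphi(K)}=MB$, where $M\in\mathcal U$ and $B\in\mathcal B$ commute with $K$, and $M=\pm I+O((\lambda-1)^2)$. Then $\varphi$ is a period. In particular, for a cmc torus, $\gamma/\kappa$ is a period for every $\gamma\in\Gamma$.*

*Proof.* For $\psi\in V$ and $\epsilon\in\{0,1\}$ we have $e^{(\varphi+\psi)(K)}K^\epsilon=M\,e^{\psi(K)}K^\epsilon B$. Neither $M$ nor $B$ affects $X$. The last claim follows from Fact 2. ∎

## 3. Discrete cmc nets

For a label $u$ put
$$A(u)=\operatorname{artanh}\frac{\zeta(u)}{\kappa}=\sum_{k\ge0}\frac{\zeta(u)^{2k+1}}{2k+1}\,\kappa^{-2k-1}\in V .$$
This is Miwa's substitution [Mi] for the times of the hierarchy. The map $A$ is odd and holomorphic, and $A(u)=u/\kappa+O(|u|^3)$. Near $|\lambda|=r$,
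$$E_u=(1-\zeta^2/\lambda)^{1/2}\,e^{A(u)(K)}K.\tag{4}$$

Call labels $(u_m)_{m\in\mathbb Z}$, $(v_n)_{n\in\mathbb Z}$, $w$ *admissible* if the following differences are real and satisfy
$$u_m^2-w^2>0>v_n^2-w^2 .$$
Let $\epsilon_{m,n}\in\{0,1\}$ be the parity of $m+n$. With the usual convention for sums with negative upper limit, set
$$\varphi_{m,n}=\sum_{i=0}^{m-1}A(u_i)+\sum_{j=0}^{n-1}A(v_j),$$
$$x_{m,n}=X_0\big(\varphi_{m,n}+\epsilon_{m,n}A(w)\big),\qquad x^*_{m,n}=X_1\big(\varphi_{m,n}+(1-\epsilon_{m,n})A(w)\big).\tag{5}$$

**Proposition 3.** *For any potential and any admissible labels, (5) is a discrete cmc net with*
$$H=1/\ell(w),\qquad \alpha_m=\ell(u_m)^2-\ell(w)^2,\qquad \beta_n=\ell(v_n)^2-\ell(w)^2 .$$

The passage from parallelogram cubes to cmc nets used here comes from [HSW] and [HSS, Appendix A].

*Proof.* For $k\in\{0,1\}$ put
$$Y(m,n,k)=X\big(e^{(\varphi_{m,n}+kA(w))(K)}K^{m+n+k}\big).$$
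By (4), a step in one of the three lattice directions multiplies the loop by $E_{u_m}$, $E_{v_n}$ or $E_w$, up to a scalar. So Lemma 1 applies to every face of $\mathbb Z^2\times\{0,1\}$.

Since $K^2$ is scalar, the even vertices of $Y$ form $x$ and the odd vertices form $x^*$. In particular, $|x^*-x|=\ell(w)$.

Write $x,x_1,x_{12},x_2$ for a face of the net $x$. In the cube above it, the neighbours of $x$ are $x^*,x_1^*,x_2^*$. Applying (1) to the three faces of the cube at $x$ gives
$$x_1^*-x^*=\alpha J(x_1-x),\qquad x_2^*-x^*=\beta J(x_2-x),$$
$$x_1^*-x_2^*=(\alpha-\beta)J(x_{12}-x).$$
The first two equations are condition 2 of the definition. Together the three imply
$$(\alpha-\beta)J(x_{12}-x)=\alpha J(x_1-x)-\beta J(x_2-x).$$
Also $x_1\ne x_2$, because these points span a face diagonal of the cube.

After inversion centred at $x$, the point $x_{12}$ therefore lies on the segment from $x_1$ to $x_2$ and divides it in the ratio $-\beta:\alpha$. So the four points are distinct and concircular, with cross-ratio $\alpha/\beta$. ∎

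Formula (5) gives the following at once.

**Closing criterion.** Suppose $(u_m)$ and $(v_n)$ have even periods $M_1$ and $M_2$. Put $\Phi_1=\varphi_{M_1,0}$ and $\Phi_2=\varphi_{0,M_2}$. If $k_1\Phi_1+k_2\Phi_2$ is a period, then the net is invariant under the shift by $(k_1M_1,k_2M_2)$.

## 4. Planar patterns and estimates

The *pattern* of a system of labels is
$$z_{m,n}=\sum_{i=0}^{m-1}u_i+\sum_{j=0}^{n-1}v_j+\epsilon_{m,n}w\ \in\mathbb C .$$
Its edges are $u_m\pm w$ and $v_n\pm w$. Let $\mathcal C$ be the sector $|\operatorname{Im}z|\le\frac12\operatorname{Re}z$, $z\neq0$. Call the labels *well shaped* if, for all $m$ and $n$,
$$u_m\pm w\in\mathcal C,\qquad v_n\pm w\in i\mathcal C,\qquad |w|\le\tfrac34\min(|u_m|,|v_n|).$$

For well shaped labels, the successive edges of a face lie in $\mathcal C,i\mathcal C,-\mathcal C,-i\mathcal C$. The same holds for the four edges leaving a vertex. So the faces are convex and positively oriented, their angles are bounded away from $0$ and $\pi$, and they fit once around each vertex.

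If the labels are also periodic, the pattern defines a proper local homeomorphism of the plane, and hence a tiling. Its edge lengths are comparable to the corresponding $|u_m|$ or $|v_n|$.

**Labels on a hyperbola.** For $h>0$, labels of the form
$$w=h(1+i),\qquad u=\tau+\frac{ih^2}{\tau},\qquad v=\frac{h^2}{\tau'}+i\tau',\qquad \tau,\tau'\ge2h,\tag{6}$$
are admissible, and $\ell(w)=1$. They are well shaped, because $u\pm w$ has slope $\pm h/\tau$, and symmetrically for $v$. Changing the sign of a label preserves admissibility.

For $z$ in the first quadrant with $\operatorname{Re}z\,\operatorname{Im}z>1$, put
$$z^\pm=z\pm\bar z\sqrt{1-(\operatorname{Re}z\operatorname{Im}z)^{-1}} .$$
Then $z^++z^-=2z$ and $\operatorname{Re}z^\pm\operatorname{Im}z^\pm=1$.

The set $\mathbb Q\Gamma$ is dense in $\mathbb C$. Choosing points of this region close to $3+i/3$ and $1/3+3i$, we obtain
$$e_1,e_2\in\mathbb Q\Gamma\quad\text{with}\quad \operatorname{Re}e_1^\pm>2,\quad \operatorname{Im}e_2^\pm>2.\tag{7}$$
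For $z_j$ near $e_j$, the labels $u=hz_1^\pm$ and $v=hz_2^\pm$ have the form (6).

**Lemma 4.** *Let $f$ have potential $Z$. Form the net (5) from a potential $Z+O(\delta^2)$ in a fixed smooth family through $Z$, with labels of size $O(\delta)$. Consider a rectangle of indices containing $(0,0)$ on which $\sum|u_m|+\sum|v_n|=O(1)$. There,*
$$x_{m,n}=f(z_{m,n})+O(\delta^2),\qquad x^*_{m,n}-x_{m,n}=N(z_{m,n})+O(\delta),$$
$$x_{m+1,n}-x_{m,n}=df_{z_{m,n}}(z_{m+1,n}-z_{m,n})+O(\delta|u_m|),$$
*and likewise in the second direction.*

*Proof.* We have $A(u)=u/\kappa+O(|u|^3)$. So the argument of $X_0$ in (5) is $z_{m,n}/\kappa+O(\delta^2)$, and that of $X_1$ is $z_{m,n}/\kappa+O(\delta)$. Along an edge in the first direction, the former changes by
$$(z_{m+1,n}-z_{m,n})/\kappa+O(|u_m|^3+|w|^3).$$
More precisely, the change is $A(u_m)-A(\mp w)$. Since $A'(u)=1/\kappa+O(\delta^2)$, it equals $(u_m\pm w)(1/\kappa+O(\delta^2))$. We apply the lemma only when $|w|\le|u_m|,|v_n|$, and we include this among its hypotheses.

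The first two derivatives of $X_0$ and $X_1$ are bounded near the compact set $\{z/\kappa:|z|\le C\}$. Taylor's theorem and (3) now give the estimates. ∎

When a face of a well shaped tiling is cut by a diagonal, each triangle has two tiling edges meeting at an angle bounded away from $0$ and $\pi$. So estimates for difference quotients along edges give the same estimates for the derivative of the piecewise affine interpolant.

## 5. The period map

Let $\mathcal H^g$ be the set of polynomials $a$ of degree $2g$ with simple roots, $|a(0)|=1$, and $\lambda^{-g}a>0$ on the unit circle. Such an $a$ is determined by its roots $\eta_1,\dots,\eta_g$ in the punctured unit disc. So $\mathcal H^g$ is a connected manifold of real dimension $2g$.

The curve $\Sigma_a:\ y^2=\lambda a(\lambda)$ has the involution $\sigma:y\mapsto-y$. It also has an antiholomorphic involution $\varrho$ fixing the points over the unit circle. The function $\kappa=y/\sqrt a$ is a coordinate over $|\lambda|\le r$.

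For $\varphi\in V$ there is a unique differential
$$\Theta_\varphi=b(\lambda)\frac{d\lambda}{\lambda y},\qquad b\text{ holomorphic on } r/4<|\lambda|<4/r,$$
such that:

- (i) $\Theta_\varphi-d\varphi$ extends holomorphically over $|\lambda|\le r$;
- (ii) $b(\lambda)=\lambda^{g+1}\overline{b(1/\bar\lambda)}$, that is, $\varrho^*\Theta_\varphi=-\overline{\Theta_\varphi}$;
- (iii) all integrals of $\Theta_\varphi$ over closed cycles are imaginary.

Indeed, (i) fixes the coefficients of $\lambda^j$ in $b$ for $j\le0$, and (ii) then fixes those for $j\ge g+1$. The remaining $g$ coefficients describe a holomorphic differential. Condition (iii) determines it uniquely, by the Riemann bilinear relations. This uniqueness forces (ii) for the remaining coefficients too.

For $\varphi=z/\kappa$ with $z\ne0$, the function $b=b_z$ is a polynomial of degree $g+1$. It is real-linear in $z$, and $b_z(0)=-z\sqrt{a(0)}/2$.

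**Definition.** A polynomial $a\in\mathcal H^g$ is *regular* if the greatest common divisor of the $b_z$ is $\lambda-1$. A cmc torus is *regular* if its polynomial $a$ is.

Let $q$ be the multivalued primitive of $\Theta_\varphi$ for which $q-\varphi$ is odd in $\kappa$. By (iii), $\operatorname{Re}q$ is single-valued. It is odd under $\sigma$, so it vanishes at the $\eta_k$. By (ii), $\operatorname{Re}q+\operatorname{Re}q\circ\varrho$ is constant. This constant is odd under $\sigma$, hence zero. So $\operatorname{Re}q=0$ over the unit circle.

Continue $q$ along fixed disjoint paths in the annulus $r\le|\lambda|\le1$, from $\lambda=r$ to $\eta_1,\dots,\eta_g$ and to $1$. Define
$$\Pi_a(\varphi)=-i\big(q(\eta_1),\dots,q(\eta_g),\,q(1),\,\partial_\theta q(1)\big)\in\mathbb R^{g+2},$$
$$\mathcal L=(\pi\mathbb Z)^{g+1}\times\{0\}.$$
The construction shows that $\Pi_a:V\to\mathbb R^{g+2}$ is bounded and real-linear, and that locally it depends real-analytically on $a$. A bar on $a$ or $\varphi$ will denote conjugation of the coefficients.

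**Lemma 5.** *Let $a\in\mathcal H^g$.*

(a) *$\Pi_a(\varphi)\in\mathcal L$ if and only if $e^q$ is single-valued over $r\le|\lambda|\le1$ and equals $\pm1+O((\lambda-1)^2)$ over $\lambda=1$.*

(b) *In that case $\Pi_{\bar a}(\bar\varphi)\in\mathcal L$, and $\varphi$ is a period for every potential with $Z^2=\lambda a$.*

*Proof.* (a) Continuation around $|\lambda|=r$ sends $q$ to $-q$. Continuation around $\eta_k$ sends $q$ to $2q(\eta_k)-q$. Closed paths on the curve correspond to words of even length in these loops. They change $q$ by exactly the integer combinations of the numbers $2q(\eta_k)$. This proves (a).

(b) The condition in (a) is preserved by $(\lambda,y)\mapsto(\bar\lambda,\bar y)$, which proves the first claim.

For the second, write $e^q=\chi_0(\lambda)+\chi_1(\lambda)y$. Both coefficients are holomorphic on the annulus because the roots of $a$ are simple. Put $M=\chi_0I+\chi_1Z$. Its eigenvalues are $e^{\pm q}$, and it is normal on the unit circle. So $M\in\mathcal U$, and $M=\pm I+O((\lambda-1)^2)$ by (a).

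Finally, $e^{\varphi(K)}=Me^{(\varphi-q)(K)}$, and the last factor lies in $\mathcal B$. Apply Lemma 2. ∎

**Lemma 6.** *Let $f$ be any cmc torus. Let $\tilde a\in\mathcal H^{\tilde g}$ be the polynomial whose roots are the roots of $a$ of odd order.*

(a) *$\Pi_{\tilde a}(\gamma/\kappa)\in\mathcal L$ for all $\gamma\in\Gamma$.*

(b) *If $\tilde a$ has real coefficients, then $\Gamma$ contains a nonzero real number and a nonzero imaginary number.*

*Proof.* (a) The curve $\Sigma_{\tilde a}$ is the normalization of the eigenvalue curve of $Z$. The monodromy $M=F(\gamma,\cdot)$ commutes with $Z$. Its eigenvalue on the eigenlines of $Z$ is therefore a holomorphic function $\chi$ on $\Sigma_{\tilde a}\setminus\{0,\infty\}$. It satisfies $\chi\cdot\sigma^*\chi=1$, and $|\chi|=1$ over the unit circle.

Since $M^{-1}e^{\gamma K^{-1}}\in\mathcal B$, the function $\chi e^{-\gamma/\kappa}$ is holomorphic and nonzero at $\kappa=0$. Thus $d\log\chi$ satisfies (i)–(iii) for $\varphi=\gamma/\kappa$, and $\chi=\pm e^q$. Now use $M=\pm I+O((\lambda-1)^2)$ and Lemma 5(a).

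(b) The real-linear map $z\mapsto\Pi_{\tilde a}(z/\kappa)$ is injective. Indeed, if $z$ is in its kernel, then $q$ is single-valued over the unit disc. It extends by reflection to a meromorphic function on $\Sigma_{\tilde a}$ with at most two simple poles. It has double zeros at both points over $\lambda=1$, so it vanishes identically and $z=0$.

The preimage of $\mathcal L$ is therefore a lattice. It contains $\Gamma$ by (a), necessarily with finite index. It is invariant under conjugation by Lemma 5(b). So for every $\gamma\in\Gamma$, nonzero integer multiples of $\gamma\pm\bar\gamma$ lie in $\Gamma$. ∎

The next lemma uses the Whitham deformation method, in the form given by Carberry and Schmidt [CS, §4].

**Lemma 7.** *Let $a_0$ be regular and let $e_1,e_2\in\mathbb C$ be independent over $\mathbb R$. Then*
$$\Psi(a,z_1,z_2)=\big(\Pi_a(z_1/\kappa),\,\Pi_a(z_2/\kappa)\big)$$
*is a local diffeomorphism $\mathcal H^g\times\mathbb C^2\to\mathbb R^{2g+4}$ at $(a_0,e_1,e_2)$.*

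*Proof.* The dimensions agree, so it suffices to show that $d\Psi$ is injective. Let $q_j$ and $b_j$ belong to $z_j/\kappa$. A dot denotes the derivative along a tangent vector at fixed $\lambda$.

*Step 1.* Assume only that the values $q_j(\eta_k)$ are stationary. Then $\dot q_j$ is single-valued over the unit disc, odd under $\sigma$, and imaginary over the unit circle. By reflection it is meromorphic on the whole curve.

Near $\eta_k$ we can write $q_j=q_j(\eta_k)+(\lambda-\eta_k)^{1/2}\cdot(\text{holomorphic})$. Hence
$$\dot q_j=-\dot\eta_k\,\partial_\lambda q_j+O((\lambda-\eta_k)^{1/2})\ \text{ at }\eta_k,\qquad \dot q_j=\dot z_j/\kappa+O(\kappa)\ \text{ at }0.\tag{8}$$
So $c_j=y\dot q_j$ is a polynomial of degree at most $g+1$, and
$$c_j(\eta_k)=-\dot\eta_k\,b_j(\eta_k)/\eta_k.\tag{9}$$
Put
$$Q=\lambda^2(\dot q_1\,\partial_\lambda q_2-\dot q_2\,\partial_\lambda q_1)=\frac{c_1b_2-c_2b_1}{a}.$$
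The function $Q/\lambda$ is imaginary on the unit circle. By (8), $Q$ has no pole at $\eta_k$, and by reflection it has none at $1/\bar\eta_k$. Thus $Q$ is a polynomial of degree at most $2$.

*Step 2.* Now let the tangent vector lie in $\ker d\Psi$. The last two components of $\Pi$ show that each $c_j$ vanishes to second order at $1$. Since $b_j(1)=0$, the polynomial $Q$ has a triple zero there. So $Q=0$.

The polynomials $b_j/(\lambda-1)$ are coprime and have degree $g$. Hence $c_j=s\,b_j/(\lambda-1)$ for a single polynomial $s$ of degree at most $1$. One of the $b_j/(\lambda-1)$ is nonzero at $1$, so $s$ has a double zero. Thus $s=0$ and $c_1=c_2=0$.

Now (8) gives $\dot z_j=0$. Since $b_1$ and $b_2$ do not both vanish at $\eta_k$, (9) gives $\dot\eta_k=0$. ∎

**Lemma 8.** *Let $Z$ be a potential with $Z^2=\lambda a_0$, where $a_0\in\mathcal H^g$ and $g\ge1$. For $a$ near $a_0$ there is a smooth family of potentials $Z_a$ with $Z_a^2=\lambda a$ and $Z_{a_0}=Z$.*

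*Proof.* Consider squaring as a map between two real vector spaces. The source consists of trace-free matrix polynomials with $Z_{g+1-j}=Z_j^*$. The target consists of scalar polynomials fixed by the involution $P\mapsto\lambda^{2g+2}\overline{P(1/\bar\lambda)}$. It suffices to show that this map is a submersion at $Z$. Its complexified derivative is $Y\mapsto\operatorname{tr}(ZY)$.

At each of the $2g+1$ roots $\eta$ of $\lambda a_0$, the matrix $Z(\eta)$ is nilpotent. So $Z(\eta)=[Z(\eta),C]$ for some constant matrix $C$. The polynomial $Y=(Z-[Z,C])/(\lambda-\eta)$ satisfies
$$\operatorname{tr}(ZY)=2\lambda a_0/(\lambda-\eta).$$
These span all polynomials of degree at most $2g$. The image is invariant under the involution, so it also contains $\lambda^{2g+1}$ and $\lambda^{2g+2}$. ∎

## 6. Proof of Theorem A

Let $a_0$ be the polynomial of $f$. Choose $e_1,e_2$ as in (7). For $z$ near $e_1$ or $e_2$ put
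$$S(h,z)=\frac{A(hz^+)+A(hz^-)}{2h}=\frac z\kappa+O(h^2).$$
This is smooth in $(h,z)$, also at $h=0$. By Lemma 7 and the implicit function theorem, the equations
$$\Pi_a\big(S(h,z_j)\big)=\Pi_{a_0}(e_j/\kappa),\qquad j=1,2,\tag{10}$$
have a locally unique smooth solution $(a,z_1,z_2)=(a_0,e_1,e_2)+O(h^2)$.

Choose a positive integer $D$ with $D\Gamma\subset\mathbb Ze_1+\mathbb Ze_2$. Let $h=1/(2DM)$, where $M$ is a large integer. Form the net (5) from the potential $Z_a$ of Lemma 8 and the following labels:

- $u_m$ alternates between $hz_1^+$ and $hz_1^-$;
- $v_n$ alternates between $hz_2^+$ and $hz_2^-$;
- $w=h(1+i)$.

By (6) and Proposition 3, this is a discrete cmc net with $H=1$. The labels have period two, and $\Phi_j=2hS(h,z_j)$.

**The net closes.** Every $\gamma\in\Gamma$ equals $2h(k_1e_1+k_2e_2)$ for some integers $k_1,k_2$. By (10) and Lemma 6(a),
$$\Pi_a(k_1\Phi_1+k_2\Phi_2)=\Pi_{a_0}(\gamma/\kappa)\in\mathcal L .$$
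By Lemma 5(b) and the closing criterion, the net is invariant under the shift $(2k_1,2k_2)$.

**The nets converge.** Tile $\mathbb C$ by the pattern of the labels $he_1^\pm$, $he_2^\pm$, $w$. The shift $(2k_1,2k_2)$ translates this tiling by $\gamma$. So the net defines a map $f_h$ on $\mathbb C/\Gamma$.

These labels differ from those of the net by $O(h^3)$. On a fundamental domain, the two patterns therefore differ by $O(h^2)$, and their edges differ by $O(h^3)$. Lemma 4 with $\delta=h$ now gives all the stated estimates.

**The nets are immersed.** For small $h$, on every sufficiently small disc, $df_h$ is uniformly close to a single injective linear map. Integrating along segments shows that $f_h$ is injective on that disc.

**Conformal squares.** Suppose $a_0$ has real coefficients. By Lemma 6(b) we can instead choose $e_1,e_2\in\mathbb Q\Gamma$ with $e_1$ real and near $1$, and $e_2$ imaginary and near $i$. Solve (10) with $S(h,z)=A(hz)/h$.

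Take a positive integer $k$ with $ke_1,ke_2\in\Gamma$. Then $\Pi_a(kS(h,z_j))\in\mathcal L$. By Lemma 5(b),
$$\Pi_{\bar a}\big(kS(h,\bar z_1)\big)\in\mathcal L,\qquad \Pi_{\bar a}\big(kS(h,-\bar z_2)\big)\in\mathcal L .$$
Both expressions are continuous in $h$, so they equal their values at $h=0$. Thus $(\bar a,\bar z_1,-\bar z_2)$ also solves (10). By uniqueness, $z_1$ is real and $z_2$ is imaginary.

Take the constant labels $u=hz_1$ and $v=hz_2$. Choose $w$ with $w^2$ real and
$$2\ell(w)^2=\ell(u)^2+\ell(v)^2 .$$
The labels are admissible and $\alpha=-\beta$, so every cross-ratio is $-1$.

Also $w^2=\frac12h^2(e_1^2+e_2^2)+O(h^4)$, so $|w|/h$ is small. Hence the labels $he_1,he_2,w$ are well shaped. Closing, convergence and immersion follow exactly as above. Finally, rescale by $1/\ell(w)=1+O(h^2)$ to obtain $H=1$. ∎

## 7. Proof of Theorem B

Now $f$ is an arbitrary cmc torus, and $a$ may have multiple roots. We keep the potential fixed. Let $V_{\mathbb R}\subset V$ be the space of series with real coefficients.

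**Lemma 9.** *There is a closed complex subspace $W\subset V$ of finite codimension that consists of periods. Moreover, at least one of the following holds:*

(I) *$\Gamma$ contains a nonzero real number and a nonzero imaginary number;*

(II) *$V_{\mathbb R}+W=iV_{\mathbb R}+W=V$.*

*Proof.* For $j\ge g+3$, let $\psi_j\in V$ be the polar part in $\kappa$ of $\lambda^{-j}(\lambda-1)^2\kappa\sqrt a$. For $s\in\mathbb C$ put
$$\nu=(\lambda-1)^2\big(s\lambda^{-j}-\bar s\lambda^{j-g-3}\big).$$
The matrix $\nu Z$ is skew-Hermitian on the unit circle and vanishes to second order at $1$. The difference $\nu Z-s\psi_j(K)$ is holomorphic on $|\lambda|\le r$. So Lemma 2, with $M=e^{\nu Z}$, shows that $s\psi_j$ is a period. The closed complex span $W$ of the $\psi_j$ therefore consists of periods.

Let $L$ be a bounded complex-linear functional vanishing on $W$. It is determined by the convergent series
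$$\Lambda(\lambda)=\sum_{k\ge0}L(\kappa^{-2k-1})\lambda^k .$$
The number $L(\psi_j)$ is the coefficient of $\lambda^{j-1}$ in $(\lambda-1)^2\sqrt a\,\Lambda$. Hence
$$(\lambda-1)^2\sqrt a\,\Lambda=c(\lambda)$$
is a polynomial of degree at most $g+1$. This proves $\dim_{\mathbb C}V/W\le g+2$.

Suppose (II) fails. Since $W$ is complex, this means $V_{\mathbb R}+W\ne V$. Then there is such a functional $L\ne0$ with $\operatorname{Re}L=0$ on $V_{\mathbb R}$. The coefficients of $\Lambda$ are imaginary, so
$$\Lambda^2=\frac{c^2}{(\lambda-1)^4a}$$
is a nonzero rational function with real coefficients. The set of roots of $a$ of odd order is therefore invariant under conjugation. Lemma 6(b) gives (I). ∎

**The labels.** We treat both cases together.

- In case (I), choose $e_1,e_2\in\Gamma$ with $e_1>0$ and $e_2/i>0$. Put $e_j^\pm=e_j$ and $c=0$.
- Otherwise, choose $e_1,e_2$ as in (7) and put $c=1$.

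Choose a positive integer $D$ with $D\Gamma\subset\mathbb Ze_1+\mathbb Ze_2$. Let $E=(V_{\mathbb R}+W)/W$ and $d=\dim_{\mathbb R}E$. Brackets denote classes modulo $W$. These data do not depend on $\delta$.

The vectors $[A'(\tau)]$ with $0<\tau<\delta$ span $E$. Indeed, a real functional that annihilates them annihilates $[A(\tau)]$ for these $\tau$. Expanding in powers of $\zeta(\tau)$ shows that it annihilates every $[\kappa^{-2k-1}]$.

Choose $\tau_1^0,\dots,\tau_d^0\in(0,\delta)$ such that the $[A'(\tau_k^0)]$ form a basis of $E$.

Let $h=1/(2DM)$ and $w=ch(1+i)$. Let $(u_m)$ repeat the following block of even length $2M+2d$:

- $M$ copies of the pair $he_1^+,\ he_1^-$;
- the labels $\tau_k+ich^2/\tau_k$, for $k=1,\dots,d$;
- the *reversed* labels $-(\tau_k^0+ich^2/\tau_k^0)$, for $k=1,\dots,d$.

Here $\tau=(\tau_1,\dots,\tau_d)$ is an unknown near $\tau^0$.

**The net closes.** Consider the map
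$$\tau\longmapsto\big[\Phi_1-e_1/(D\kappa)\big].$$
It takes values in $E$: in case (I) all its labels are real, and in case (II) we have $E=V/W$.

The first $2M$ labels contribute $e_1/(D\kappa)+O(h^2)$ to $\Phi_1$. So as $M\to\infty$ with $\delta$ fixed, the map converges in $C^1$ near $\tau^0$ to
$$\tau\longmapsto\sum_k\big[A(\tau_k)-A(\tau_k^0)\big].$$
This limit has a nondegenerate zero at $\tau^0$. For large $M$ we can therefore choose $\tau$ near $\tau^0$ so that
$$\Phi_1\in e_1/(D\kappa)+W .$$

Construct $(v_n)$ in the same way, using the pairs $he_2^\pm$, labels of the form $\pm(ch^2/\tau+i\tau)$, and the space $iE$. This gives $\Phi_2\in e_2/(D\kappa)+W$.

Take $M$ so large that all the parameters $\tau$ lie between $2h$ and $\delta$. The labels are then admissible, and (5) is a discrete cmc net with $H=1$.

If $\gamma=(k_1e_1+k_2e_2)/D\in\Gamma$, then $k_1\Phi_1+k_2\Phi_2\in\gamma/\kappa+W$. This is a period by Lemmas 2 and 9. So the net is a torus.

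**The nets converge.** Change the signs of the reversed labels. The resulting labels are well shaped, so their pattern $\hat z_{m,n}$ is a tiling. Its block translations are $e_j/D+O(\delta)$.

Let $T=\mathrm{id}+O(\delta)$ be the real-linear map taking these translations to $e_j/D$. The tiling $T\hat z_{m,n}$ descends to $\mathbb C/\Gamma$, and the net defines $f_\delta$ on it.

A fundamental domain meets a bounded number of blocks. On it, the pattern $z_{m,n}$ of the original labels satisfies $z_{m,n}=T\hat z_{m,n}+O(\delta)$. Lemma 4 gives three conclusions:

- $f_\delta$ and its normal are within $O(\delta)$ of $f$ and $N$;
- the difference quotients are bounded along all edges;
- $df_\delta=df+O(\delta)$ on every face that carries no reversed label.

The faces carrying a reversed label form a bounded number of strips. Each strip has width $O(\delta)$ and bounded length, so their total area is $O(\delta)$. ∎

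## 8. Proof of Proposition C

We use two results of Carberry and Schmidt.

- [CS, Theorem 3.2] For $a\in\mathcal H^g$ with $g\ge1$, the greatest common divisor of the $b_z$ has degree at most $g-1$.
- [CS, Theorem 3.5] Let $\mathcal S\subset\mathcal H^g$ be the set where the $b_z$ have a common root on the unit circle. For $g\ge2$, the complement $\mathcal H^g\setminus\mathcal S$ is disconnected.

The argument below is close to their deformation theory. We include it to obtain exactly the statement needed here.

**Genus two.** Suppose $a$ has a multiple root. Then $\tilde a=1$, and for this polynomial $b_z=\mp(z+\bar z\lambda)/2$. These do not all vanish at $1$, which contradicts Lemma 6(a).

So $a\in\mathcal H^2$. By Lemma 6(a), all the $b_z$ vanish at $1$. By the first quoted result, $a$ is regular.

**Regular polynomials exist for every $g\ge2$.** The set $\mathcal S$ is the union of the rotations of the real-analytic set
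$$\mathcal S_1=\{a: b_z(1)=0\text{ for all }z\}.$$
Since $\mathcal S$ disconnects $\mathcal H^g$, the set $\mathcal S_1$ contains an analytic manifold of dimension at least $2g-2$. Suppose that the greatest common divisor has degree at least $2$ everywhere on this manifold.

Adjoining a real basis $(z_1,z_2)$ of $\mathbb C$ gives a manifold of dimension at least $2g+2$. By the constant rank theorem, it contains an analytic surface on which the $2g$ imaginary numbers $q_j(\eta_k)$ are constant.

Step 1 of Lemma 7 assigns to each tangent vector of this surface a polynomial $Q$ of degree at most $2$. This polynomial is divisible by $\gcd(b_1,b_2)$. At a common root that is also a root of $a$, this follows from (9) and its reflection.

Since $Q/\lambda$ is imaginary on the circle, $Q$ ranges over a real space of dimension at most one. Hence there is a nonconstant analytic path $s\mapsto(a,z_1,z_2)$ along which $Q=0$.

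The equation $Q=0$ says that, locally, $q_1$ is a function of $q_2$ that does not depend on $s$. Consider the rational functions of $\lambda$
$$R=\frac{dq_1}{dq_2}=\frac{b_1}{b_2},\qquad G=\Big(\frac{dR}{dq_2}\Big)^2 .$$
They parametrize an algebraic curve that does not depend on $s$. Let $C$ be its normalization. Note that $R(0)=z_1/z_2$ differs from $R(\infty)=\overline{z_1/z_2}$.

The quadratic differential
$$dq_2^2=\frac{dR^2}{G}=\frac{b_2^2\,d\lambda^2}{\lambda^3a}$$
is pulled back from $C$. Its only multiple poles are triple poles at $0$ and $\infty$.

A pole of order $k$ pulls back, with ramification index $e$, to a pole of order $e(k-2)+2$. So $\mathbb P^1\to C$ is unramified at $0$. The only other point that could have the same image is $\infty$, and this is excluded because $R(\infty)\ne R(0)$. Thus $\mathbb P^1\to C$ has degree one.

The parametrizations for different $s$ therefore differ by Möbius maps that fix $0$ and $\infty$ and preserve $dq_1^2$ and $dq_2^2$. These differentials vanish at $\lambda=1$ for all $s$. By continuity the Möbius maps fix $1$, so they are the identity.

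Hence $dq_1^2$ and $dq_2^2$ are constant along the path. They determine $a$, $z_1^2$ and $z_2^2$, so the path is constant. This contradiction shows that a regular $a$ exists.

**Regular tori.** By Lemma 7, the triples near $(a,1,i)$ with $a'\in\mathcal S_1$ form a manifold of dimension $2g+2$. Those with
$$\Pi_{a'}(z_j/\kappa)\in(\pi\mathbb Q)^{g+1}\times\{0\},\qquad j=1,2,$$
are dense in it, so they involve infinitely many polynomials $a'$. These $a'$ are regular, because coprimality of the $b_j/(\lambda-1)$ is an open condition.

Write $a'=B\hat B$, where $B$ is a positive multiple of $\prod_k(\lambda-\eta_k)$ and $\hat B=\lambda^g\overline{B(1/\bar\lambda)}$. Then
$$Z=\begin{pmatrix}0&B\\ \lambda\hat B&0\end{pmatrix}$$
is a potential with $Z^2=\lambda a'$. By Fact 2 it defines a cmc immersion of $\mathbb C$. By Lemma 5(b), this immersion is invariant under nonzero integer multiples of $z_1$ and $z_2$. It is therefore a regular torus of spectral genus $g$. ∎
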